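\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Fano hypersurfaces with the smallest volume]{The smallest anti-canonical volume of Fano weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esser, Totaro, and Wang conjectured that the terminal Fano $n$-fold of smallest anti-canonical volume is an explicit weighted hypersurface, which for $n=3$ is $X_{66}\subset\bP(1,5,6,22,33)$. For every $n\geq 30$, we prove that their example has the smallest volume and the largest degree among all anti-canonically embedded weighted hypersurfaces with canonical singularities, and that either property determines the weights. Quasi-smoothness is not assumed.

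For hypersurfaces with non-empty anti-canonical system, we prove the same statements in every dimension $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$. A \emph{canonical} (resp.\ \emph{terminal}) \emph{Fano variety} is a normal projective variety $X$ with canonical (resp.\ terminal) singularities such that $-K_X$ is ample.

By Birkar \cite{Bir19}, the volumes $(-K_X)^n$ of canonical Fano $n$-folds have a positive lower bound in each dimension. In dimension $3$ the optimal bound is $\frac1{330}$, by J.~A.~Chen and M.~Chen \cite{CC08}. Jiang \cite{Jia22} showed that a $\mathbb{Q}$-factorial terminal Fano $3$-fold of Picard number one attaining it is a hypersurface of degree $66$ in $\bP(1,5,6,22,33)$.

There is a precise prediction for what replaces this hypersurface in higher dimensions. Put $u_0=1$ and $u_{k+1}=u_k(u_k+1)$, so that $s_k=u_k+1$ is Sylvester's sequence $2,3,7,43,\dots$. Define
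\[
d_n=u_{n-1}(2u_{n-1}-1),\qquad V_n=(u_{n-1}-1)\,d_n^{\,n-2},
\]
\[
\bP_n=\bP(d_n/s_0,\dots,d_n/s_{n-2},\,u_{n-1},\,u_{n-1}-1,\,1).
\]
Esser, Totaro, and Wang \cite{ETW} showed that a general hypersurface of degree $d_n$ in $\bP_n$ is a terminal Fano $n$-fold of volume $1/V_n$. The first cases are listed in Table~\ref{table}.

\begin{table}[ht]
\caption{The hypersurfaces of Esser, Totaro, and Wang}\label{table}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$n$ & $d_n$ & weights & $V_n$\\ \hline
$3$ & $66$ & $33,22,6,5,1$ & $330$\\ \hline
$4$ & $3486$ & $1743,1162,498,42,41,1$ & $498240036$\\ \hline
$5$ & $6521466$ & $3260733,2173822,931638,151662,1806,1805,1$ & $1805\,d_5^3$\\ \hline
\end{tabular}
\end{table}

\begin{conj}[{\cite{ETW}}]\label{conj}
Every terminal Fano $n$-fold $X$ satisfies $(-K_X)^n\geq 1/V_n$.
\end{conj}

Beyond dimension $3$, the main evidence is the computer classification of quasi-smooth $4$-fold hypersurfaces by Brown and Kasprzyk \cite{BK16}. To our knowledge, the conjecture was open for every $n\geq5$ even for anti-canonically embedded quasi-smooth hypersurfaces.

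We call a canonical Fano $n$-fold $X$ an \emph{anti-canonical hypersurface} if the ring $R(X,-K_X)=\bigoplus_{k\geq0}H^0(X,-kK_X)$ is generated by $n+2$ homogeneous elements. If their degrees are $a_1\geq\dots\geq a_{n+2}$, then
\[
X=X_d=(F=0)\subset\bP(a_1,\dots,a_{n+2}),\qquad d=\deg F.
\]
These are the $n$-dimensional analogues of the $95$ families in \cite[16.6]{IF00}, with arbitrary canonical singularities allowed. Our main result proves Conjecture~\ref{conj} for this class in all dimensions $n\geq30$ and describes the case of equality.

\begin{thm}\label{mainthm}
Let $X$ be an anti-canonical hypersurface of dimension $n\geq 30$. Then $(-K_X)^n\geq 1/V_n$. If equality holds, then $X$ is a hypersurface of degree $d_n$ in $\bP_n$, defined in suitable coordinates by
\[
x_1^2+F_0(x_2,\dots,x_{n+2})=0.
\]
\end{thm}

The method also bounds the degree, and the restriction on $n$ is needed only when $|-K_X|$ is empty.

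\begin{thm}\label{mainthm2}
Let $X=X_d$ be an anti-canonical hypersurface of dimension $n\geq4$. Assume that $n\geq30$ or $h^0(X,-K_X)>0$. Then
\[
(-K_X)^n\geq 1/V_n\qquad\text{and}\qquad d\leq d_n .
\]
Equality holds in either inequality if and only if the weights are those of $\bP_n$.
\end{thm}

The main difficulty is the case $|-K_X|=\emptyset$. It does occur: there are terminal Fano hypersurfaces with doubly exponentially many vanishing anti-pluri-genera \cite{ETW}. So the problem cannot be reduced to a Calabi--Yau divisor in $X$.

The proof goes as follows. If the weights have a good simultaneous rational approximation, then $X$ is not canonical. This gives packing inequalities which compare the weights with Sylvester's sequence, and these suffice when the smallest weight is $1$. Otherwise we use two further arguments. The first shows that rapidly decreasing weights force the smallest weight to be small. The second shows that a packing of density greater than $2/3$ forces it to be exactly $1$.

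The packing inequalities are modeled on those for lattice simplices due to Hensley \cite{Hen83} and Averkov \cite{Ave12}, and the comparison with Sylvester's sequence follows \cite{IK95, Sou05, AKN15}. H.~Liu \cite{Liu26} recently studied the related Sylvester bound for the Fano index of weighted projective spaces. The two results on the smallest weight were suggested by the theorems of White \cite{Whi64} and Sankaran--Santos \cite{SS21}, which bound the smallest weight of a terminal weighted blow-up.

We do not prove Conjecture~\ref{conj} for arbitrary Fano varieties. The last section states what remains open.

\section{A discrepancy criterion}

From now on $X=(F=0)\subset\bP(a_1,\dots,a_{n+2})$ is an anti-canonical hypersurface of degree $d$ and dimension $n\geq4$. Write
\[
R=R(X,-K_X)=\bC[x_1,\dots,x_{n+2}]/(F),\qquad U=\operatorname{Spec}R.
\]
Fix a non-zero rational $n$-form $\eta$ on $X$, and view $R$ as a graded subring of $\bC(X)[z]$, where $z$ stands for $\eta^{-1}$. For a vector $w$, we write $\Sigma w$ for the sum of its entries. The fractional part of $y\in\bR$ is denoted by $\{y\}$.

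\begin{lem}\label{lem basic}
Up to a constant, $\Omega=\eta\wedge dz$ is the Poincar\'e residue of $dx_1\wedge\dots\wedge dx_{n+2}/F$. Moreover, $d=\sum a_i-1$, the polynomial $F$ has no linear term, any $n+1$ of the weights have greatest common divisor $1$, and $(-K_X)^n=d/\prod a_i$.
\end{lem}

\begin{proof}
Outside a subset of codimension at least $2$, the normal variety $U$ is the bundle of non-zero $n$-forms over the smooth locus of $X$. The form $\Omega$ has no zeros or poles on this bundle, so it generates $\omega_U$. The residue also generates $\omega_U$, and the units of $R$ are constants. This proves the first assertion, and comparing weights gives $\sum a_i-d=1$. In particular $d>a_i$ for all $i$, so $F$ has no linear term.

If an integer $r$ divides all weights except possibly $a_i$, then the $r$-th roots of unity fix the divisor $(x_i=0)\subset U$ pointwise. As $\bC^*$ acts freely in codimension $1$, we get $r=1$. The volume is read off from the Hilbert series of $R$.
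\end{proof}

The next proposition is a variant of Reid's criterion for hyperquotient singularities \cite[Theorem~4.6]{YPG}. It is our only use of the assumption that $X$ is canonical.

\begin{prop}\label{prop criterion}
Let $w\in\bZ^{n+2}$ be a non-zero vector with $w_i<a_i$ for all $i$. Then $F$ contains a monomial $x^m$ with $\langle m,w\rangle>\Sigma w$.
\end{prop}

\begin{proof}
Suppose not. Put $p_i=a_i-w_i>0$, and let $\delta$ be the minimum of $\langle m,p\rangle$ over the monomials of $F$. Then $\delta\geq d-\Sigma w=\Sigma p-1$. The polynomial
\[
G(y,\tau)=\tau^{-\delta}F(\tau^{p_1}y_1,\dots,\tau^{p_{n+2}}y_{n+2})
\]
defines an integral hypersurface $\mathcal U\subset\mathbb A^{n+3}$ with function field $\bC(X)(z,\tau)$, where $x_i=\tau^{p_i}y_i$. Its dualizing sheaf is generated by $\omega=\tau^{\delta-\Sigma p}\,\Omega\wedge d\tau$.

Let $Z$ be any irreducible component of the fiber $(G(y,0)=0)$ over $\tau=0$. Let $\nu$ be the valuation of a prime divisor above $Z$ on the normalization of $\mathcal U$. Since the conductor is effective, the order $\nu(\omega)$ is at most $0$. Hence
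\[
\Theta=z\,\eta\wedge\frac{dz}{z}\wedge\frac{d\tau}{\tau}=\tau^{\Sigma p-1-\delta}\,\omega
\]
satisfies $\nu(\Theta)\leq0$. Also $\nu(x_i)>0$ for all $i$, so $\nu$ is positive on homogeneous elements of $R$ of positive degree.

We claim that $\nu$ is trivial on $\bC(X)$. Otherwise it restricts to $r\cdot\operatorname{ord}_E$, where $r\geq1$ and $E$ is a prime divisor on a resolution $X'$ of $X$. Choose $k>0$ and $s\in R_k$ such that $s$ generates the invertible sheaf $\OO_X(-kK_X)$ at the generic point of the center of $E$. Let $\sigma$ be the dual local generator of $\OO_X(kK_X)$, and let $g$ be a local equation of $E$. Then
\[
\Theta^{\otimes k}=s\,g^k\cdot\Big(\frac{\sigma}{g^k}\otimes\Big(\frac{dz}{z}\wedge\frac{d\tau}{\tau}\Big)^{\otimes k}\Big).
\]
As $X$ is canonical, $\sigma$ has no pole along $E$. So, over the generic point of $E$, the last factor is a regular $k$-fold logarithmic form on $X'\times\bP^1\times\bP^1$ with respect to a simple normal crossing divisor. Its order along $\nu$ is therefore at least $-k$. This gives $k\nu(\Theta)\geq\nu(s)+kr-k>0$, a contradiction.

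Thus $\nu(x_i)=a_i\nu(z)$ with $\nu(z)>0$. The same argument over the generic point of $X$ gives $\nu(\Theta)\geq\nu(z)-1$. Hence $\nu(z)=1$ and
\[
a_i=p_i\,\nu(\tau)+\nu(y_i)\qquad\text{for all } i.
\]
At most one $y_i$ vanishes on $Z$, so $\nu(\tau)=1$ by Lemma~\ref{lem basic}, and $w_i=\nu(y_i)$. Since $w\neq0$, it has exactly one non-zero entry $w_l$. This entry is positive, and $Z=(y_l=0)$. As $Z$ was arbitrary, $G(y,0)$ is a constant times a power of $y_l$. But our assumption now says that $m_l\leq1$ for every monomial $x^m$ of $F$. So $F$ has a linear term, contrary to Lemma~\ref{lem basic}.
\end{proof}

\begin{cor}\label{cor round}
Let $h$ be an integer with $0<h<d$. If $w\in\bZ^{n+2}$ satisfies $w_i<(h+1)a_i/d$ for all $i$, then $\Sigma w\leq h-1$.
\end{cor}

\begin{proof}
We may assume that $w\neq0$. Proposition~\ref{prop criterion} gives a monomial $x^m$ of degree $d$ with $\Sigma w<\langle m,w\rangle<h+1$.
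\end{proof}

\section{Approximations of the weights}

\begin{set}\label{setup}
\begin{enumerate}
\item Put $\beta_i=a_i/d$, so that $1>\beta_1\geq\dots\geq\beta_{n+2}$. For $0\leq j\leq n$, put
\[
P_j=\beta_1\cdots\beta_j,\qquad \ep_j=1-\beta_1-\dots-\beta_j.
\]
Note that $d\ep_j=\sum_{i>j}a_i-1\geq1$.
\item Write $(a,b,c)=(a_n,a_{n+1},a_{n+2})$, $P=P_{n-1}$, $\ep=\ep_{n-1}$, and
\[
e=d\ep=a+b+c-1.
\]
Thus $h^0(X,-K_X)>0$ if and only if $c=1$.
\item Let $1\leq j\leq n$. A vector $(w_1,\dots,w_j;h)\in\bZ^{j+1}$ has \emph{level} $t=h-\sum_{i\leq j}w_i$ and \emph{error} $(h\beta_i-w_i)_{i\leq j}\in\bR^j$. It is a \emph{$j$-approximation} if $|h\beta_i-w_i|<\beta_i$ for all $i\leq j$. In this case, adding the entries of the error gives
\begin{equation}\label{eq level}
|t-h\ep_j|<1.
\end{equation}
\item Let $Q_j=\prod_{i\leq j}(-\beta_i/2,\beta_i/2)$, a box of volume $P_j$. If the errors of two vectors lie in one translate of $Q_j$, then the difference of the vectors is a $j$-approximation.
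\item The errors of the vectors of level $0$ form a lattice $\Lambda_j\subset\bR^j$. It is the image of $\bZ^j$ under $w\mapsto(\beta_i\Sigma w-w_i)_i$, so its covolume is $\ep_j$. The errors of the vectors of any fixed level form a coset of $\Lambda_j$.
\item For $\theta\in\bR$, put $N(\theta)=1+\fl{\theta a}+\fl{\theta b}+\fl{\theta c}$.
\end{enumerate}
\end{set}

\begin{lem}\label{lem product-sum}
For $1\leq j\leq n$, the box $Q_j$ injects into $\bR^j/\Lambda_j$. In particular, $\ep_j\geq P_j$.
\end{lem}

\begin{proof}
We show that a $j$-approximation $(w_1,\dots,w_j;h)$ of level $0$ is zero. We may assume that $h\geq0$, and \eqref{eq level} gives $h<d$. If $h>0$, then $(w_1,\dots,w_j,0,\dots,0)$ contradicts Corollary~\ref{cor round}. So $h=0$, and then all $w_i$ vanish.
\end{proof}

The next lemma uses an approximation together with its complement. This allows the smallest weights to be rounded down without being approximated.

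\begin{lem}\label{lem complement}
\begin{enumerate}
\item An $(n-1)$-approximation with $0<h<d$ has level $N(h/d)$.
\item We have $aP\leq1$.
\item If $c=1$ and $a=b$, then $dP\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(w_1,\dots,w_j;h)$ be a $j$-approximation with $0<h<d$. Put $w_i'=a_i-w_i$ for $i\leq j$. For $i>j$, put $w_i=\fl{h\beta_i}$ and $w'_i=\fl{(d-h)\beta_i}$. Corollary~\ref{cor round} gives $\Sigma w\leq h-1$ and $\Sigma w'\leq d-h-1$. On the other hand,
\[
\Sigma w+\Sigma w'\geq d+1-(n+2-j).
\]
So $j=n$ is impossible, and $j=n-1$ forces $\Sigma w=h-1$. This proves (1).

Now consider the $d$ boxes $Q_j+h(\beta_1,\dots,\beta_j)$ in $\bR^j/\bZ^j$, for $0\leq h<d$. For $j=n$ they are disjoint, by what we have just shown. So $aP=dP_n\leq1$.

If $dP>2$, then three of the boxes for $j=n-1$ have a common point. Taking differences gives three $(n-1)$-approximations with $0<h<d$, one of which is the sum of the other two. If $c=1$ and $a=b$, then all three levels are odd by (1), which is absurd.
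\end{proof}

These inequalities alone do not give Theorem~\ref{mainthm}. For instance, with $u=u_{n-1}$ and $d=2u^2$, the weights $(d/s_0,\dots,d/s_{n-2},u,u-1,2)$ satisfy $\ep_j\geq P_j$ and $aP\leq1$, and they would give a volume less than $1/(2V_n)$. The next proposition excludes such weights. Its last step adapts Graham's proof \cite{Gra63} of Uspensky's theorem that three Beatty sequences cannot partition the positive integers.

\begin{prop}\label{prop dense}
If $c\geq2$, then $\ep\geq\frac32P$.
\end{prop}

\begin{proof}
Suppose that $P>\frac23\ep$. By Lemma~\ref{lem product-sum}, any three translates of $Q_{n-1}$ in $\bR^{n-1}/\Lambda_{n-1}$ have a common point. Apply this to the cosets of levels $0$, $s$, and $s+t$. For all integers $s,t$, we obtain $(n-1)$-approximations of levels $s$ and $t$ whose sum is again an $(n-1)$-approximation.

By \eqref{eq level}, an $(n-1)$-approximation of level $t\in[1,e-1]$ has $0<h<d$. So Lemma~\ref{lem complement}(1) shows that every integer $t\in[1,e-1]$ equals $N(\theta)$ for some $\theta\in(0,1)$. Define
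\[
A(t)=\fl{\theta a},\qquad B(t)=\fl{\theta b},\qquad C(t)=\fl{\theta c}.
\]
The three floors are non-decreasing in $\theta$ and their sum is $t-1$, so they depend only on $t$. We have $A\geq B\geq C\geq0$, and exactly one of the three functions increases when $t$ increases by $1$. By the first paragraph, $A$ and $B$ are superadditive: for $s,t\geq1$ with $s+t\leq e-1$,
\[
A(s+t)\geq A(s)+A(t),\qquad B(s+t)\geq B(s)+B(t).
\]

Let $t_0=N(1/c)=2+\fl{a/c}+\fl{b/c}$. Since $c\geq2$,
\[
4\leq t_0\leq2t_0-4\leq a+b\leq e-1.
\]
The function $C$ first becomes positive at $t_0$. Let $B$ first become positive at $m$. Then $3\leq m<t_0$, because $A\geq B\geq C$ and only one function increases at each step. The function $D(t)=B(t)+C(t)=t-1-A(t)$ vanishes for $t\leq m-1$. So superadditivity of $A$ gives
\begin{equation}\label{eq D}
D(s+t)\leq D(s)+1\qquad(s\geq1,\ 1\leq t\leq m-1,\ s+t\leq e-1).
\end{equation}

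Let $k$ be the largest integer less than $t_0$ with $B(k)>B(k-1)$. Applying \eqref{eq D} with $(s,t)=(t_0-2,2)$ shows that $k\leq t_0-2$. As $m\leq k$, we get $k+m\leq e-1$. Two applications of \eqref{eq D} now give
\[
D(k+m)\leq D(k+1)+1\leq D(k-1)+2=B(k-1)+2.
\]
But $B(k+m)\geq B(k)+B(m)=B(k-1)+2$. Hence $C(k+m)=0$, that is, $k+m<t_0$. Since $B(k+m)>B(k)$, this contradicts the choice of $k$.
\end{proof}

Proposition~\ref{prop dense} will gain an exponential factor in the volume, whereas $c$ could a priori be doubly exponential in $n$. We control $c$ under the following condition of rapid decrease:
\begin{equation}\label{eq rapid}
\ep_2<\tfrac14,\qquad\text{and}\qquad \ep_j\leq3^{2-j}\beta_j\quad\text{for }3\leq j\leq n-1.
\end{equation}

\begin{prop}\label{prop rapid}
If $n\geq6$ and \eqref{eq rapid} holds, then $bc<1728\,a$.
\end{prop}

\begin{proof}
Suppose that $bc\geq1728\,a$. We construct a vector contradicting Proposition~\ref{prop criterion}. Put
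\[
\Phi_j(\theta)=\sum_{i>j}\fl{\theta a_i}-\theta d\ep_j=\theta-\sum_{i>j}\{\theta a_i\}.
\]

\medskip\noindent\emph{Step 1: the three smallest weights.}
By Minkowski's theorem on linear forms, there are integers $k,k_a,k_b$ with
\[
1\leq k\leq\frac{144a}{b},\qquad
\Big|\frac{ka}{c}-k_a\Big|<\frac1{12},\qquad
\Big|\frac{kb}{c}-k_b\Big|<\frac{b}{12a}.
\]
Put $\theta_{n-1}=1-\frac kc+\frac1{12a}$. As $\frac1a\leq\frac kc\leq\frac1{12}$, we have $\frac{11}{12}<\theta_{n-1}\leq1-\frac{11}{12a}$. The fractional parts of $\theta_{n-1}a$, $\theta_{n-1}b$, and $\theta_{n-1}c$ are at most $\frac16$, $\frac16$, and $\frac1{12}$. Hence $\Phi_{n-1}(\theta_{n-1})\geq\frac12$.

\medskip\noindent\emph{Step 2: the intermediate weights.}
For $j=n-1,\dots,3$, let $\theta_{j-1}$ be the least multiple of $1/a_j$ which is at least $\theta_j$. Since $d\ep_j\geq a$, condition \eqref{eq rapid} gives
\[
\theta_{j-1}-\theta_j<\frac1{a_j}\leq\frac{3^{2-j}}{a},\qquad
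\Phi_{j-1}(\theta_{j-1})=\Phi_j(\theta_{j-1})\geq\Phi_j(\theta_j)-3^{2-j}.
\]
As $\sum_{j\geq3}3^{2-j}=\frac12$, the numbers $\theta=\theta_2$ and $\phi=\Phi_2(\theta)$ satisfy
\[
0<\theta<1-\frac5{12a},\qquad 0\leq\phi<1.
\]

\medskip\noindent\emph{Step 3: the two largest weights.}
Put $w_i=\fl{\theta a_i}$ for $i\geq3$, and let $t=\sum_{i\geq3}w_i=\theta(d-a_1-a_2)+\phi$. Write
\[
\theta(d-2a_1)=g_1+y_1,\qquad \theta(d-3a_2)=g_2+y_2,
\]
with $g_1,g_2\in\bZ$ and $y_1,y_2\in[0,1)$. Define
\[
w_1=3t-2g_1-g_2,\qquad w_2=2t-g_1-g_2,\qquad \zeta=6\phi+3y_1+2y_2.
\]
Then $0\leq\zeta<11$, and substitution gives
\[
w_1=\theta a_1+\frac{\zeta+y_1}{2},\qquad w_2=\theta a_2+\frac{\zeta+y_2}{3},\qquad \Sigma w=\theta d+\zeta.
\]
In particular $w\neq0$. For $i=1,2$ we have $a_i\geq a_{n-1}\geq27a$, so $(1-\theta)a_i>6$. Thus $w_i<a_i$ for all $i$.

Lemma~\ref{lem product-sum} gives $\beta_1\leq\frac12$, so $\beta_2>\frac14>\ep_2$. Hence $4\beta_2>1$ and $\beta_1+2\beta_2>1$. It follows that every monomial $x^m$ of degree $d$ has $\frac{m_1}2+\frac{m_2}3\leq1$. Therefore
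\[
\langle m,w\rangle\leq\theta d+\zeta+\max\{y_1,y_2\}<\Sigma w+1
\]
for every such monomial. This contradicts Proposition~\ref{prop criterion}.
\end{proof}

\section{Comparison with Sylvester's sequence}

This section uses only the ordering of the $\beta_i$ and the inequalities $\ep_j\geq P_j$. The first two lemmas are versions of arguments in \cite{IK95,Sou05,AKN15}. The third shows that \eqref{eq rapid} holds unless $\ep$ is far from its minimum.

\begin{lem}\label{lem compare}
Let $l\leq n$ and $1=\eta_0>\eta_1>\dots>\eta_l>0$, and put $t_i=\eta_{i-1}-\eta_i$. Suppose that for each $i\leq l$, either $\ep_i\geq\eta_i$ or $\eta_i=t_1\cdots t_i$. Then $\ep_i\geq\eta_i$ for all $i\leq l$. If moreover $\ep_l=\eta_l=t_1\cdots t_l$, then $\beta_i=t_i$ for all $i\leq l$.
\end{lem}

\begin{proof}
Put $\Delta_k=\ep_k-\eta_k$. The inequality $\log x\leq x-1$ and summation by parts give
\[
\log\frac{t_1\cdots t_i}{P_i}\leq\sum_{k\leq i}\frac{t_k-\beta_k}{\beta_k}
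=\frac{\Delta_i}{\beta_i}-\sum_{k=1}^{i-1}\Delta_k\Big(\frac1{\beta_{k+1}}-\frac1{\beta_k}\Big).
\]
If $i$ is the first index with $\Delta_i<0$, then the right side is negative. So $\eta_i=t_1\cdots t_i<P_i\leq\ep_i$, a contradiction. For the last assertion take $i=l$. The left side is then non-negative and the right side is non-positive. So equality holds in every use of $\log x\leq x-1$.
\end{proof}

\begin{lem}\label{lem sylvester}
Let $1\leq j\leq n$.
\begin{enumerate}
\item We have $\ep_j\geq1/u_j$. If equality holds, then $\beta_i=1/s_{i-1}$ for all $i\leq j$.
\item If $\ep_j\leq j\beta_j$, then $P_j\ep_j\geq1/u_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{lem compare} with $\eta_i=1/u_i$ and $t_i=1/s_{i-1}$.

For (2), let $S$ be the sum of any $k$ entries of $(\beta_1,\dots,\beta_j,\ep_j)$, where $1\leq k\leq j$. We claim that $S\geq1/u_{j+1-k}$. If the last entry is used, then $S\geq\ep_{j+1-k}$ and we apply (1). Otherwise $\ep_j\leq\frac jkS$, and hence
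\[
\frac1{u_{j-k}}\leq\ep_{j-k}\leq\Big(1+\frac jk\Big)S\leq(1+u_{j-k})S,
\]
because $u_{j-k}\geq j-k+1\geq j/k$. This proves the claim. Thus $(\beta_1,\dots,\beta_j,\ep_j)$ is majorized by $(1/s_0,\dots,1/s_{j-1},1/u_j)$. The product of the entries is Schur-concave, and (2) follows.
\end{proof}

\begin{lem}\label{lem stability}
If $n\geq6$ and \eqref{eq rapid} fails, then $1/\ep\leq u_{n-1}^{24/25}$.
\end{lem}

\begin{proof}
Since $\ep_{j-1}=\beta_j+\ep_j\geq1/u_{j-1}$, there is an index $2\leq j\leq n-1$ such that
\[
\ep_j\geq\frac1{(r+1)q},\qquad\text{where } r=3^{j-2}\text{ and } q=u_{j-1}.
\]
For $j\geq4$ we have $2r\leq q^{4/5}$, by induction starting from $18<42^{4/5}$. So if $j=n-1$, then $1/\ep\leq q^{9/5}\leq u_{n-1}^{9/10}$.

Assume that $j\leq n-2$. Put $\eta_i=1/u_i$ for $i<j$ and $\eta_j=1/((r+1)q)$. For $i>j$, define $\eta_i$ by the equation $\eta_i=t_1\cdots t_i$, where $t_k=\eta_{k-1}-\eta_k$. The numbers $z_i=1/\eta_i$ satisfy
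\[
z_{j+1}=(r+1)q+\frac{(r+1)^2}{r}q^3,\qquad z_{i+1}=z_i(z_i+1)\quad(i>j),
\]
and $1/\ep\leq z_{n-1}$ by Lemma~\ref{lem compare}.

For $j=2$ we get $z_4=1332$, and for $j=3$ we get $z_4=1176$. In both cases $z_4+1\leq1806^{24/25}=u_4^{24/25}$. For $j\geq4$ we get
\[
z_{j+1}+1\leq2rq^3\leq q^{19/5}\leq u_{j+1}^{24/25}.
\]
The inequality $z_i+1\leq u_i^{24/25}$ persists as $i$ increases, because $z_{i+1}+1\leq(z_i+1)^2$ and $u_{i+1}\geq u_i^2$.
\end{proof}

\section{Proofs of main theorems}

Keep Setup~\ref{setup}. Put $u=u_{n-1}$ and $v=u_{n-2}$, so that $u=v^2+v$. Let $V=1/(-K_X)^n$. By Lemmas~\ref{lem basic} and \ref{lem complement}(2),
\begin{equation}\label{eq volume}
a\leq1/P,\qquad V=(aP)\,bc\,d^{n-2}\leq bc\,d^{n-2}.
\end{equation}

\begin{lem}\label{lem P}
Assume that $n\geq6$; or that $n=5$ and $c=1$; or that $n=4$, $c=1$, and $\ep_2\leq\frac13$. Then
\[
v\ep\geq1-v^2P\qquad\text{and}\qquad 1/P\leq4v^2.
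\]
If $c=1$, then $1/P\leq3v^2$.
\end{lem}

\begin{proof}
We have $\ep_{n-2}\leq4\beta_{n-1}$, and $\ep_{n-2}\leq3\beta_{n-1}$ if $c=1$. For $n\geq5$, Lemma~\ref{lem sylvester}(2) therefore gives $P_{n-2}\ep_{n-2}\geq1/v^2$. This also holds in the case $n=4$. Indeed, $\beta_1,\beta_2,\ep_2$ then lie in $[\frac16,\frac12]$, so this triple is majorized by $(\frac12,\frac13,\frac16)$. Hence
\[
v^2P\geq\frac{\beta_{n-1}}{\ep_{n-2}}=1-\frac{\ep}{\ep_{n-2}}\geq1-v\ep.
\]
The ratio $\beta_{n-1}/\ep_{n-2}$ is at least $\frac14$, and at least $\frac13$ if $c=1$.
\end{proof}

\begin{thm}\label{thm c=1}
If $n\geq4$ and $c=1$, then $V\leq V_n$ and $d\leq d_n$. If either equality holds, then the weights are those of $\bP_n$.
\end{thm}

\begin{proof}
Lemma~\ref{lem P} applies unless $n=4$ and $\ep_2>\frac13$, which we call the exceptional case. In that case $\frac12\geq\beta_1\geq\beta_2\geq\ep_2/3$, so $(\beta_1,\beta_2,\ep_2)$ lies in the quadrilateral with vertices
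\[
(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac12,\tfrac16,\tfrac13),\quad(\tfrac12,\tfrac18,\tfrac38),\quad(\tfrac15,\tfrac15,\tfrac35).
\]
The product of the coordinates is log-concave, so $P_2\ep_2\geq\frac3{128}$. With $\lambda=\beta_3/\ep_2\geq\frac13$, we get
\begin{equation}\label{eq exceptional}
P\geq\frac{3\lambda}{128},\qquad\ep>\frac{1-\lambda}{3}.
\end{equation}
In particular, $1/P\leq4u$ holds in every case.

\medskip\noindent\emph{Case 1: $a=b$.}
By Lemma~\ref{lem complement}(3), $d\leq8u$. So $V\leq4u(8u)^{n-2}$ by \eqref{eq volume}. Since $d_n\geq83u$, both inequalities of the theorem are strict.

\medskip\noindent\emph{Case 2: $b<a\leq u$.}
By Lemma~\ref{lem sylvester}(1), $d=(a+b)/\ep\leq(2u-1)u=d_n$. Hence $V\leq bd^{n-2}\leq V_n$. Either equality forces $a=u$, $b=u-1$, and $\ep=1/u$. Then $d=d_n$, and Lemma~\ref{lem sylvester}(1) gives $a_i=d_n/s_{i-1}$ for $i\leq n-1$.

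\medskip\noindent\emph{Case 3: $b<a$ and $a>u$.}
We show that both inequalities are strict. Outside the exceptional case, Lemma~\ref{lem P} gives $a\leq3v^2$ and $v\ep\geq1-v^2/a$. So
\[
d\leq g(a),\qquad V\leq(a-1)g(a)^{n-2},\qquad\text{where }\ g(x)=\frac{vx(2x-1)}{x-v^2}.
\]
At $x=u$, the functions $g(x)$ and $(x-1)g(x)^{n-2}$ take the values $d_n$ and $V_n$. For each of them, the logarithmic derivative multiplied by $x-v^2$ is strictly increasing. So neither has a local maximum in $(u,3v^2)$, and it suffices to check that both values at $3v^2$ are smaller than those at $u$. As $v\geq6$, we have $g(3v^2)<9v^3\leq\frac47d_n$. Consequently
\[
(3v^2-1)\,g(3v^2)^{n-2}<3(u-1)\big(\tfrac47\big)^{2}d_n^{\,n-2}<V_n.
\]

In the exceptional case, $\beta_3^3\leq P<\frac1{42}$, so $\lambda<3\beta_3<\frac9{10}$. On the interval $[\frac13,\frac9{10}]$ we have $\lambda(1-\lambda)\geq0.09$ and $\lambda^3(1-\lambda)^2\geq0.00729$. So \eqref{eq volume} and \eqref{eq exceptional} give
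\[
d<\frac{2}{P\ep}<\frac{256}{\lambda(1-\lambda)}<d_4,\qquad
V\leq\frac{d^2}{P}<\frac{128\cdot256^2}{3\lambda^3(1-\lambda)^2}<4\cdot10^8<V_4.\qedhere
\]
\end{proof}

\begin{thm}\label{thm c>1}
If $n\geq30$ and $c\geq2$, then $V<V_n$ and $d<d_n$.
\end{thm}

\begin{proof}
Here $v\geq2^{2^{27}}$, which justifies the crude numerical comparisons below. By Lemma~\ref{lem P}, $a\leq1/P<4u$, and so $e<12u$.

Suppose that \eqref{eq rapid} fails. By Lemma~\ref{lem stability},
\[
d=e/\ep<12u^{49/25}\leq u^{2-1/26}<d_n.
\]
Since $bc<16u^2$ and $n-2\geq28$, it follows from \eqref{eq volume} that
\[
V<16u^{12/13}\,u^{2(n-2)}<V_n.
\]

Now suppose that \eqref{eq rapid} holds. Proposition~\ref{prop rapid} gives $c^2\leq bc<6912u$, so $c<u/100$. If $1/P\leq1.01u$, then $e<2.03u$, and Proposition~\ref{prop dense} gives
\[
d=\frac e\ep\leq\frac{2e}{3P}<1.37u^2.
\]
If $1/P>1.01u$, then Lemma~\ref{lem P} gives $v\ep>\frac1{101}$, so $d<1212\,uv<u^2$. In both cases $d<0.7d_n$. As $6912\cdot0.7^{28}<\frac12$, we conclude that
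\[
V\leq bc\,d^{n-2}<\tfrac12u\,d_n^{\,n-2}<V_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Combine Theorems~\ref{thm c=1} and \ref{thm c>1}. Conversely, the weights of $\bP_n$ give $d=d_n$ and $V=V_n$ by Lemma~\ref{lem basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Theorem~\ref{mainthm2}, only the form of the equation remains. In the case of equality, $a_1=d/2>1$. Proposition~\ref{prop criterion} with $w=(1,0,\dots,0)$ shows that $F$ contains $x_1^2$, and we complete the square.
\end{proof}

\section{The remaining cases}

For anti-canonical hypersurfaces, Conjecture~\ref{conj} is left open only when $4\leq n\leq29$ and $|-K_X|=\emptyset$. The number $30$ comes from Lemma~\ref{lem stability} and the constant in Proposition~\ref{prop rapid}, neither of which has been optimized.

For general Fano varieties, Theorem~\ref{mainthm} shows that a counterexample of dimension $n\geq30$ needs at least $n+3$ generators for its anti-canonical ring. So in these dimensions the conjecture would follow from a purely structural statement: that a terminal Fano $n$-fold of smallest volume is an anti-canonical hypersurface. This is the kind of statement proved in dimension $3$ in \cite{Jia22}. Our method starts from the equation $F$ and does not address it.

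\end{document}
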